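\documentclass[prd,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Repulsive wormholes in $f(R)$ gravity sourced by solitonic quantum wave and cold dark matter halos: Existence, classification and optimal bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how static spherical wormholes (WHs) sourced by solitonic quantum wave (SQW) and cold dark matter (CDM) halos can bend light in $f(R)=\epsilon R^{\chi}$ gravity. We use the full fourth-order field equations on the branch $R>0$, $df/dR>0$, and leave the redshift function free. For $\chi\neq1$, asymptotically flat WHs exist exactly when $\epsilon>0$ and $1<\chi<3/2$. In this range a prescribed optical geometry occurs, for a dilute halo or a large WH, if and only if an explicit Schr\"odinger operator is positive. A constant redshift function always gives attraction, contrary to an earlier report. With a variable one, and for any halo parameters, we construct WHs that repel every scattered photon outside an arbitrarily thin ring around the shadow. The repulsion obeys universal limits. The largest outward deflection that can be sustained over $L$ e-folds of the impact parameter is $\theta(L)=\pi/2+3\pi^3/L^2+O(L^{-3}\ln L)$, and for a single ray it lies between $141.1^\circ$ and $145.3^\circ$. The function $\theta$ does not depend on $\chi$, $\epsilon$ or the halo. All results are obtained analytically.
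\end{abstract}

\maketitle

\section{Introduction}

In the standard cosmological model, most of the mass of a galaxy is dark matter (DM). Simulations of CDM lead to the Navarro--Frenk--White (NFW) profile \cite{NFW}, while simulations of ultralight bosonic DM produce an SQW core \cite{Schive}. Such profiles have been used as sources of traversable WHs \cite{MT} since the work of Rahaman \textit{et al.} \cite{Rahaman}, and the subject remains active \cite{Alshammari,Hassan}.

Errehymy \textit{et al.} \cite{Errehymy} carried this programme into the theory $f(R)=\epsilon R^\chi$. With a constant redshift function, they derived shape functions for both halos, found violations of the null energy condition (NEC), and reported negative deflection angles for all photons. Two points leave the problem open. First, their density equation is the reduced one of Lobo and Oliveira \cite{LO}. Parsaei and Rastgoo \cite{PR} showed that solutions of the reduced system generally fail the trace of the field equations. Second, a WH with constant redshift and positive shape function cannot repel light, as we show in Sec.~\ref{sec:angle}.

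For the full equations, throats have been constructed locally \cite{Furey,DH}. Bronnikov and collaborators \cite{BS,BSS} proved that static WHs must violate the NEC if $F=df/dR$ stays positive up to and including infinity. WHs with $R=0$ \cite{Dadhich} solve pure quadratic gravity in vacuum, but with $F=0$ \cite{DE}. Repulsive lensing is known from examples \cite{Asada}. The closest to our work is that of Shaikh and Kar \cite{SK}, who found negative angles, numerically and in the weak field, for one family of $R=0$ WHs. Bronnikov and Baleevskikh \cite{BB} found them for phantom WHs of negative mass, and stressed that every asymptotically flat spherical WH has a photon sphere. Local outward bending by black holes was studied recently in \cite{Walia}. We know of no earlier classification of the lensing allowed by the power-law theory, and of no earlier bound on the repulsion.

Here we classify all optical geometries of halo WHs in this theory (Theorem~\ref{thm:class}), construct WHs that do repel light (Theorem~\ref{thm:repel}), and find how strong the repulsion can be (Theorem~\ref{thm:bound}). The construction starts from a scalar-flat WH and adds the halo by a conformal deformation, which moves no light ray. The bounds come from a Riccati inequality that expresses $R\ge0$.

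Section~\ref{sec:eq} sets up the field equations, and Sec.~\ref{sec:ec} treats the energy conditions (ECs). The WHs are constructed in Sec.~\ref{sec:wh}, and their repulsive behaviour is analyzed in Sec.~\ref{sec:rep}. Section~\ref{sec:int} interprets the results, and Sec.~\ref{sec:end} concludes.

\section{Power-law $f(R)$ gravity: Geometry and field equations}\label{sec:eq}

With signature $(-+++)$, the field equations of metric $f(R)$ gravity are \cite{SF}
\begin{equation}\label{field}
FR_{\mu\nu}-\tfrac12 f g_{\mu\nu}+(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu)F=8\pi T_{\mu\nu}.
\end{equation}
For the power law, $F=\epsilon\chi R^{\chi-1}$ and $f=FR/\chi$. We work on the branch $R>0$, $F>0$. The first condition makes $R^\chi$ meaningful for real $\chi$, and the second keeps the graviton from being a ghost. For $\chi>1$ they also give the stability condition $d^2f/dR^2>0$.

We write the metric in a coordinate $y\in\mathbb R$ that covers both sides of the WH,
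\begin{equation}\label{metric}
ds^2=-N^2dt^2+r^2\,(dy^2+d\Omega^2),\qquad a=\frac{r'}{r},\qquad n=\frac{N'}{N},
\end{equation}
where a prime denotes $d/dy$. In this paper a WH is a metric \eqref{metric} with two properties:
\begin{enumerate}
\item The functions $r$ and $N$ are smooth and positive on $\mathbb R$.
\item Both ends are asymptotically flat: for some $\delta\in(0,1)$, the quantities $a\mp1$, $n$, $a'$ and $n'$ are $O(e^{-\delta|y|})$ as $y\to\pm\infty$.
\end{enumerate}
Then $r$ is comparable to $e^{|y|}$, and we normalize $N\to1$ as $y\to+\infty$. The redshift function is $\ln N$ and the shape function is $b=r(1-a^2)$.

We call the WH \emph{simple} if $r$ and $N$ are even, $a'(0)>0$, and $a>0$ for $y>0$. A simple WH meets all the geometric Morris--Thorne conditions \cite{MT}: at the throat $b=r$ and $db/dr=1-2a'(0)<1$, while $b<r$ elsewhere and $b/r\to0$.

For an anisotropic source with density $\rho$ and pressures $p_r$, $p_t$, Eq.~\eqref{field} is equivalent to
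\begin{align}
8\pi r^2\rho&=F\,(n'+n^2+an)+\tfrac12r^2f-F''-aF',\label{rho}\\
8\pi r^2(\rho+p_r)&=2F\,(an-a')-F''+(a+n)F',\label{pr}\\
8\pi r^2(\rho+p_t)&=F\,(1-a^2+n^2-a'+n')-(a-n)F'.\label{pt}
\end{align}
As in \cite{Errehymy}, the density is prescribed and Eqs.~\eqref{pr} and \eqref{pt} give the pressures. Conservation of $T_{\mu\nu}$ follows from the Bianchi identity. For $N=1$, Eq.~\eqref{rho} reads $8\pi\rho=f/2-\Box F$. The equation used in \cite{Errehymy} has $FR/2$ in place of this right-hand side.

Light rays depend only on the \emph{optical profile} $x=r/N$. We put
\begin{equation}
h=\ln x,\qquad k=h'=a-n,\qquad \zeta=a+\tfrac12n,
\end{equation}
so that $a=(k+2\zeta)/3$. The Ricci scalar satisfies $r^2R=2-2a^2-4a'-2(n'+n^2+an)$, which can be rearranged as
\begin{equation}\label{ric}
\zeta'=G(\zeta,k)-\tfrac14r^2R,\qquad
G(\zeta,k)=\frac{1-\zeta^2}{2}-\frac{(k-\zeta)^2}{6}=\frac12-\frac{k^2}{8}-\frac23\Big(\zeta-\frac k4\Big)^2 .
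\end{equation}

\begin{lemma}\label{lem:zeta}
Every WH with $R\ge0$ has $|\zeta|<1$.
\end{lemma}
\begin{proof}
We have $\zeta'\le(1-\zeta^2)/2$ and $\zeta(\pm\infty)=\pm1$. Compare $\zeta$ with the constant solutions $\pm1$ of the corresponding equation. Since $\zeta<1$ near $-\infty$, it stays below $1$. If $\zeta\le-1$ at some point, it would remain so at all later points, which is impossible.
\end{proof}

\section{Analyzing ECs: The view from infinity}\label{sec:ec}

The NEC requires $\rho+p_r\ge0$ and $\rho+p_t\ge0$, and each of the weak, strong and dominant ECs implies it. The theorem of \cite{BS,BSS} does not apply directly to the power law, because $F$ has no positive finite limit at infinity. The following statement replaces it and also fixes the range of $\chi$.

\begin{proposition}\label{prop:ec}
Let $\chi\ne1$, and suppose that a WH has $R>0$, $F>0$ and $\rho\ge0$. Then $\epsilon>0$ and $1<\chi<3/2$. Moreover, $\rho+p_r<0$ at points of arbitrarily large radius.
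\end{proposition}
\begin{proof}
Put $\sigma=F'/F$ and let $y\to+\infty$. Asymptotic flatness gives $R=O(e^{-(2+\delta)y})$. Equation~\eqref{rho} with $\rho\ge0$ then gives
\[
\sigma'\le-\sigma(\sigma+1)+o(1)(1+|\sigma|).
\]
Fix $\eta>0$. For large $y$ there is $c>0$ such that $\sigma'\le-c(1+\sigma^2)$ whenever $\sigma\le-1-\eta$ or $\sigma\ge\eta$. In the first case $\sigma$ would reach $-\infty$ at finite $y$, which is impossible. In the second case it falls below $\eta$ and stays there. Hence
\[
C^{-1}e^{-(1+\eta)y}\le F\le Ce^{\eta y}\quad\text{for large }y .
\]
If $\chi<1$, then $F=\epsilon\chi R^{\chi-1}$ grows at least like $e^{(2+\delta)(1-\chi)y}$, contradicting the upper bound for small $\eta$. So $\chi>1$ and $\epsilon>0$. Now $F=O(e^{-(2+\delta)(\chi-1)y})$, and the lower bound forces $(2+\delta)(\chi-1)\le1$. Thus $\chi<3/2$.

If $\rho+p_r\ge0$ for all large $y$, Eq.~\eqref{pr} gives $\sigma'\le-\sigma(\sigma-1)+o(1)(1+|\sigma|)$. Since $F$ decays exponentially, $\sigma$ lies below a fixed negative number at arbitrarily large $y$. It again reaches $-\infty$ at finite $y$, a contradiction.
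\end{proof}

\section{WHs sourced by SQW and CDM halos in $f(R)$ gravity: A conformal approach}\label{sec:wh}

\subsection{SQW and CDM halos}

The two profiles are \cite{Schive,NFW}
\begin{equation}
\rho_{\rm SQW}=\rho_s\Big[1+\alpha_s\frac{r^2}{r_s^2}\Big]^{-8},\qquad
\rho_{\rm CDM}=\frac{\rho_s}{(r/r_s)(1+r/r_s)^2},
\end{equation}
with positive constants $\rho_s$, $r_s$ and $\alpha_s$. We use only that $\rho$ is smooth and positive for $r>0$ and that
\begin{equation}\label{halo}
\rho+r\,|d\rho/dr|\le\mathcal M\,r^{-3}.
\end{equation}
One may take $\mathcal M=17\alpha_s^{-3/2}\rho_sr_s^3$ for the SQW halo and $\mathcal M=4\rho_sr_s^3$ for the CDM halo. A \emph{halo WH} is a WH with $R>0$ and $F>0$ that solves Eq.~\eqref{field} with the density equal to $\rho(r)$ everywhere.

\subsection{Admissible optical profiles}

Let $x(y)$ be smooth and positive, with $k\mp1$ and $k'$ decaying exponentially as $y\to\pm\infty$. Define
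\begin{equation}
\mathcal L=-6\frac{d^2}{dy^2}+V,\qquad V=2-\frac{k^2}{2}-k',\qquad
\mathcal I[\xi]=\int_{\mathbb R}(6\xi'^2+V\xi^2)\,dy .
\end{equation}
We call $x$ \emph{admissible} if $\mathcal I[\xi]>0$ for every nonzero $\xi\in H^1(\mathbb R)$. For a metric \eqref{metric} with profile $x$, put $v=r/\sqrt x$. Then $v'/v=(4\zeta-k)/6$, and Eq.~\eqref{ric} becomes
\begin{equation}\label{yam}
\mathcal Lv=r^2R\,v .
\end{equation}
The next lemma is a static Lorentzian analogue of familiar Riemannian facts \cite{CB,FS}.

\begin{lemma}\label{lem:adm}
The profile of a WH with $R\ge0$ is admissible. Conversely, every admissible $x$ is the profile of a WH with $R=0$, whose radius $\bar r$ satisfies $\bar r/x\to1$ at both ends. If $x$ is even, so is $\bar r$.
\end{lemma}
\begin{proof}
Since $v'/v$ is bounded, Eq.~\eqref{yam} and an integration by parts give
\[
\mathcal I[\xi]=\int\big[6(\xi'-\xi v'/v)^2+r^2R\,\xi^2\big]dy .
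\]
For $R\ge0$ this can vanish only if $\xi$ is a multiple of $v$, and $v$ is not square integrable.

For the converse, note that $V\to3/2$ exponentially. At each end, every nonzero solution of $\mathcal Lv=0$ is therefore asymptotic to a multiple of $e^{|y|/2}$ or of $e^{-|y|/2}$. Both behaviours occur, and $v'/v$ converges exponentially \cite{Hartman}.

Let $v_+$ be a solution that decays at $+\infty$ and is positive there. If $v_+(y_0)=0$, the function equal to $v_+$ for $y>y_0$ and to zero elsewhere would have $\mathcal I=0$. If $v_+$ decayed at $-\infty$, we would have $\mathcal I[v_+]=0$. So $v_+$ is positive and grows at $-\infty$. Define $v_-$ in the same way with the ends exchanged.

Now take $v=c_+v_++c_-v_-$ and $\bar r=v\sqrt x$, with the unique $c_\pm>0$ for which $\bar r/x\to1$ at both ends. Then $R=0$. The relations $a=v'/v+k/2$ and $(v'/v)'=V/6-(v'/v)^2$ give asymptotic flatness. Uniqueness of $c_\pm$ gives the last claim.
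\end{proof}

\subsection{Existence and classification}

\begin{theorem}\label{thm:class}
Let $\chi\neq1$, and let the halo satisfy \eqref{halo}.
\begin{enumerate}
\item[(i)] If a halo WH exists, then $\epsilon>0$, $1<\chi<3/2$, and its optical profile is admissible.
\item[(ii)] Let $\epsilon>0$ and $1<\chi<3/2$. Let $x$ be admissible and put $\mu_c=\min x$. There is $\lambda_*>0$, depending only on $\chi$ and on the function $x/\mu_c$, such that a halo WH with optical profile $x$ exists whenever
\begin{equation}\label{small}
\lambda:=\mathcal M\mu_c^{2\chi-3}/\epsilon\le\lambda_* .
\end{equation}
It is simple if the scalar-flat WH of Lemma~\ref{lem:adm} is simple.
\end{enumerate}
\end{theorem}

Since $2\chi-3<0$, condition \eqref{small} holds for any given halo and coupling once $x$ is multiplied by a large enough constant. At fixed size, it holds for every sufficiently dilute halo.

\begin{proof}
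Part (i) follows from Proposition~\ref{prop:ec} and Lemma~\ref{lem:adm}. For part (ii), measure lengths in units of $\mu_c$ and divide Eq.~\eqref{field} by $\epsilon\mu_c^{-2\chi}$. This sets $\mu_c=\epsilon=1$ and $\mathcal M=\lambda$. Put $m=1/(\chi-1)$, so that $m>2$.

\emph{Reduction.} We look for a solution of the form
\[
r=\bar r\varphi,\qquad N=\bar r\varphi/x,\qquad F=NU,\qquad R=|F/\chi|^m ,
\]
which has optical profile $x$ for every $\varphi>0$. Equations~\eqref{yam} and \eqref{rho} become
\begin{equation}\label{system}
-(P_0\varphi')'=\tfrac16\,q\varphi^3R,\qquad
-(PU')'=q\varphi^4\Big[8\pi\rho(\bar r\varphi)-\frac{FR}{2\chi}\Big],
\end{equation}
where $P_0=\bar r^2/x$, $P=\bar r^3\varphi^3/x^2$ and $q=\bar r^4/x$. For $|\varphi-1|\le1/2$, both $P_0$ and $P$ are comparable to $e^{|y|}$, and $q$ is comparable to $e^{3|y|}$.

\emph{Green functions.} Put $A(y)=\int_{-\infty}^ydz/P$ and $B(y)=\int_y^\infty dz/P$, so that $A+B$ is constant. The solution of $-(P\xi')'=S$ that vanishes at both ends is $\Gamma_PS=\int\Gamma_P(\cdot,z)S(z)\,dz$, where
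\[
0<\Gamma_P(y,z)=\frac{A(\min(y,z))\,B(\max(y,z))}{A+B}\le Ce^{-\max(|y|,|z|)} .
\]
The same holds for $P_0$. Let $w=(1+|y|)e^{-|y|}$, and fix $\gamma\in(0,1)$ with $\gamma>3-m$. Integrating the kernel bound gives
\begin{equation}\label{green}
|S|\le1\ \Rightarrow\ |\Gamma_PS|\le Cw,\qquad
|S|\le e^{\gamma|y|}\ \Rightarrow\ |\Gamma_{P_0}S|\le Ce^{-(1-\gamma)|y|}.
\end{equation}

\emph{Contraction.} Consider continuous pairs $(\varphi,U)$ with $\|\varphi-1\|_\infty\le1/2$ and $\|U\|_w:=\sup|U|/w\le K\lambda$. For such pairs,
\[
q\rho\le C\lambda,\qquad qR\le C(K\lambda)^me^{\gamma|y|},\qquad q|F|R\le C(K\lambda)^{m+1},
\]
where the last two bounds use $m>2$. Let $S_1$ and $S_2$ be the right-hand sides in \eqref{system}, and define
\[
\tilde\varphi=1+\Gamma_{P_0}S_1,\qquad\tilde U=\Gamma_PS_2 .
\]
By \eqref{green}, $\|\tilde\varphi-1\|_\infty\le C(K\lambda)^m$ and $\|\tilde U\|_w\le C\lambda+C(K\lambda)^{m+1}$. With $K=2C$ and $\lambda$ small, the map preserves our set.

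A change $\delta\varphi$ alters $A$, $B$ and $\Gamma_P$ by a relative amount $O(\|\delta\varphi\|_\infty)$. Using also the derivative bound in \eqref{halo}, we get
\[
\|\delta\tilde\varphi\|_\infty\le C\lambda^m\|\delta\varphi\|_\infty+C\lambda^{m-1}\|\delta U\|_w,\qquad
\|\delta\tilde U\|_w\le C\lambda\|\delta\varphi\|_\infty+C\lambda^{m}\|\delta U\|_w .
\]
For small $\lambda$ the map is a contraction. Its fixed point is a $C^2$ solution of \eqref{system}, and it is even if $x$ is even.

\emph{Positivity and asymptotics.} The second equation reads
\[
-(PU')'+\frac{q\varphi^4NR}{2\chi}\,U=8\pi q\varphi^4\rho>0 .
\]
Hence $U$ has no nonpositive minimum. Since $U\to0$ at both ends, $U>0$. So $F>0$ and $R>0$, and the equations make the solution smooth. By the first equation $R$ is the Ricci scalar of the metric, and by construction $F=\chi R^{\chi-1}$.

Differentiating $\varphi=1+\Gamma_{P_0}S_1$ shows that $\varphi-1$, $\varphi'$ and $\varphi''$ are $O(\lambda^me^{-(1-\gamma)|y|})$. The metric is therefore asymptotically flat. If the scalar-flat WH is simple, then $\bar r'/\bar r\ge c\min(y,1)$ for $y>0$ and some $c>0$, whereas $|\varphi'/\varphi|\le C\lambda^m\min(y,1)$. So the new WH is simple for small $\lambda$.
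\end{proof}

\section{Repulsive behaviour of gravity: Existence and optimal bounds}\label{sec:rep}

From now on we fix $\epsilon>0$, $1<\chi<3/2$ and either halo, with arbitrary parameters.

\subsection{The deflection angle}\label{sec:angle}

A photon arriving from $y=+\infty$ with impact parameter $\mu$ obeys $(dy/d\phi)^2=x^2/\mu^2-1$. For $\mu<\mu_c$ it crosses the WH, so $\mu_c$ is the shadow radius. For $\mu>\mu_c$ its turning point $y_\mu$ is the largest root of $x=\mu$, and its deflection angle is
\begin{equation}\label{alpha}
\alpha(\mu)=-\pi+2\int_{y_\mu}^\infty W(h-\ln\mu)\,dy,\qquad W(t)=(e^{2t}-1)^{-1/2}.
\end{equation}
Repulsion means $\alpha<0$. The function $W$ is decreasing, and
\begin{equation}\label{W}
\int_t^\infty W=\arcsin e^{-t},\qquad \int_0^\infty W=\frac\pi2,\qquad W(t+t')\le e^{-t'}W(t)\quad(t'\ge0).
\end{equation}
Hence $\alpha>0$ if $k<1$ beyond the turning point, and $\alpha<0$ if $k>1$ there. If $k(y_\mu)=0$, the integral diverges and $\alpha=+\infty$. By Fatou's lemma, $\alpha\to+\infty$ as $\mu\downarrow\mu_c$, so no WH repels all scattered photons (cf.\ \cite{BB}).

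\begin{proposition}\label{prop:none}
If $R\ge0$ and $N'\ge0$ beyond the turning point, then $\alpha>0$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:zeta}, $k=\zeta-\frac32n<1$ there.
\end{proof}

For constant redshift one can also argue directly: $k^2=1-b/r<1$ whenever $b>0$. The negative angles reported in \cite{Errehymy} therefore cannot arise from a positive shape function.

\subsection{WHs that repel light}

The following criterion produces simple halo WHs from a choice of $k$.

\begin{lemma}\label{lem:build}
Let $k$ be smooth and odd, with $k'(0)>0$ and $k>0$ for $y>0$, and let $k-1$ and $k'$ decay exponentially as $y\to+\infty$. Suppose that the solution of
\begin{equation}\label{ode}
\zeta'=G(\zeta,k),\qquad\zeta(0)=0,
\end{equation}
exists for all $y\ge0$, tends to $1$, and satisfies $k+2\zeta>0$ for $y>0$. Then $x=\mu_c\exp\int_0^yk$ is the profile of a simple halo WH for all large $\mu_c$.
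\end{lemma}
\begin{proof}
The solution $\zeta$ is odd. It converges exponentially because $\partial_\zeta G(1,1)=-1$. Thus $a=(k+2\zeta)/3$ and $n=a-k$ define a WH with $R=0$. It is simple, since $a'(0)=(k'(0)+1)/3>0$. Now apply Lemma~\ref{lem:adm} and Theorem~\ref{thm:class}.
\end{proof}

Two facts help to verify the hypotheses. We have $G(\zeta,1)=(1-\zeta)(1+2\zeta)/3$, and $G(0,k)\ge1/8$ for $0\le k\le3/2$. Since solutions of \eqref{ode} stay below $1$, it follows that:
\begin{enumerate}
\item[(a)] If $\zeta\ge0$ at some point, and beyond it $0\le k\le3/2$ with $k\to1$, then $\zeta$ stays positive and tends to $1$.
\item[(b)] If $\zeta>-1/2$ at some point, and $k=1$ beyond it, then $\zeta$ increases to $1$.
\end{enumerate}

An elementary example is
\begin{equation}
x=\mu_c\,e^{1-\sech y}\cosh y,\qquad k=\tanh y\,(1+\sech y).
\end{equation}
Here $0<k\le3/2$ for $y>0$, so (a) applies. Also $k>1$ when $\sech y\le4/5$. This halo WH therefore repels every photon with $\mu\ge1.53\,\mu_c$. One can do much better.

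\begin{theorem}\label{thm:repel}
For every $\eta>0$ and every large $L$, there is a simple halo WH and a value $\mu_1\le(1+\eta)\mu_c$ such that $\alpha(\mu)<0$ for all $\mu\ge\mu_1$ and
\begin{equation}\label{strong}
\alpha(\mu)\le-\frac\pi2-\frac{3\pi^3}{L^2}+O\Big(\frac{\ln L}{L^3}\Big)\qquad\text{for }\ \mu_1\le\mu\le e^L\mu_1 .
\end{equation}
\end{theorem}
\begin{proof}
We first solve \eqref{ode} with a discontinuous $k$, chosen in three stages.

On $0<y<2$ take $k=0$. Then $\zeta=\frac{\sqrt3}{2}\tanh(y/\sqrt3)$, so $\zeta(2)>2/3$.

Next take $k=k_0$, a constant in $(2,5/2)$, until $\zeta$ has fallen to $1/3$, say at $y=2+T$. The function $z=\zeta-k_0/4$ satisfies
\[
z'=-\tfrac23(z^2+\kappa^2),\qquad\kappa^2=\tfrac{3}{16}(k_0^2-4).
\]
It runs from a value above $1/24$ to a value below $-1/6$, so $T=3\pi/(2\kappa)+O(1)$. During this stage $h$ increases by
\[
H=k_0T=\frac{2\sqrt3\,\pi k_0}{\sqrt{k_0^2-4}}+O(1).
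\]
For large $L$ we can choose $k_0$ so that $H=L+3\ln L$. Then $k_0=2+12\pi^2/L^2+O(L^{-3}\ln L)$.

For $y>2+T$ take $k=1+\frac12e^{-(y-2-T)}$, to which (a) applies.

We now smooth $k$ without changing it on $[2,2+T]$. On $(0,2)$ we make it small and positive, with a smooth odd extension and $k'(0)>0$, and let it rise to $k_0$ just before $y=2$. We round off the second jump just after $2+T$, keeping $k>1$. These changes can be uniformly bounded and arbitrarily small in $L^1$. They therefore change $\zeta$ arbitrarily little on compact intervals, and $\zeta$ remains positive for $y>0$. Lemma~\ref{lem:build} applies, and we can arrange $\mu_1:=x(2)\le(1+\eta)\mu_c$.

For $y\ge2$ we have $k>1$, so $\alpha<0$ for all $\mu\ge\mu_1$. If also $\mu\le e^L\mu_1$, then $k=k_0$ at least until $h-\ln\mu=3\ln L$. By \eqref{alpha} and \eqref{W},
\[
\alpha+\pi\le\frac{\pi}{k_0}+2\arcsin L^{-3},
\]
which is \eqref{strong}.
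\end{proof}

\subsection{The limits of repulsion}

For $L\ge0$, let $\theta(L)$ be the supremum of the angles $\theta$ for which some halo WH has $\alpha\le-\theta$ on an entire band $\mu_1\le\mu\le e^L\mu_1$. The case $L=0$ is that of a single ray.

\begin{theorem}\label{thm:bound}
The function $\theta(L)$ is the same for all $\epsilon>0$, all $\chi\in(1,3/2)$ and all halos satisfying \eqref{halo}. It obeys
\begin{gather}
\theta(L)=\frac\pi2+\frac{3\pi^3}{L^2}+O\Big(\frac{\ln L}{L^3}\Big)\qquad(L\to\infty),\label{wide}\\
141.1^\circ<\theta(0)<145.3^\circ .\label{single}
\end{gather}
No WH with $R\ge0$, in any theory of gravity, sustains an outward deflection larger than $\theta(L)$ on such a band.
\end{theorem}

Rescaling $x$ only rescales the impact parameters. By Theorem~\ref{thm:class}, $\theta(L)$ is therefore the supremum over all admissible profiles. Together with Lemma~\ref{lem:adm}, this proves the first and last statements. The two estimates are proved in the next two subsections. Both upper bounds rest on one inequality, in which a subscript $h$ denotes $d/dh$.

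\begin{lemma}\label{lem:ineq}
Let $\psi(h)$ be positive and $C^1$, and put
\[
Q=\frac\psi8-\frac{\psi_h}{4}-\frac{3\psi_h^2}{8\psi}=\frac{(\psi-3\psi_h)(\psi+\psi_h)}{8\psi}.
\]
On any WH with $R\ge0$, and for $y_1<y_2$,
\begin{equation}\label{ineq}
\int_{y_1}^{y_2}\Big(k^2Q-\frac\psi2\Big)dy\le\psi(h(y_1))+\psi(h(y_2)).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{ric},
\[
0\le\int_{y_1}^{y_2}\psi\,(G-\zeta')\,dy=-[\psi\zeta]_{y_1}^{y_2}+\int_{y_1}^{y_2}(\psi G+k\zeta\psi_h)\,dy .
\]
Completing the square in $\zeta$ gives
\[
\psi G+k\zeta\psi_h=\frac\psi2-k^2Q-\frac23\psi\Big(\zeta-\frac k4-\frac{3k\psi_h}{4\psi}\Big)^2 .
\]
The boundary terms are controlled by Lemma~\ref{lem:zeta}.
\end{proof}

\subsection{Wide bands of impact parameters}

The lower bound in \eqref{wide} is Theorem~\ref{thm:repel}. For the upper bound, choose units with $\mu_1=1$ and suppose that
\[
\alpha\le-\pi+\pi/k_0\quad\text{for }0\le\ln\mu\le L .
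\]
It suffices to treat $2\le k_0\le3$ and to show that $k_0\le2+12\pi^2/L^2+O(L^{-3})$.

\emph{Step 1: a constraint from each ray.} Between the turning points of the two extreme rays we have $k>0$. Otherwise the outermost zero of $k$ in that interval would be the turning point of a ray in the band, and that ray would have $\alpha=+\infty$. So $h\in[0,L]$ is a coordinate there. With $\tau=dy/dh=1/k$, Eq.~\eqref{alpha} gives
\begin{equation}\label{band}
\int_\ell^LW(h-\ell)\,\tau(h)\,dh\le\frac{\pi}{2k_0}\qquad(0\le\ell\le L).
\end{equation}

\emph{Step 2: the test function.} Take
\[
\psi=\sin^2\beta(h+c),\qquad\beta=\frac{\pi}{L+2c},
\]
where $c\ge6$ will be fixed independently of $L$. On $[0,L]$ we have $|\psi_h|\le2\psi/c$ and $\psi\ge(2\beta c/\pi)^2$. In particular $Q\ge0$ there. The functions
\[
Q=\frac\psi8-\frac{\psi_h}{4}-\frac32\beta^2(1-\psi),\qquad Z:=\frac\psi2+k_0^2Q
\]
extend to $\mathbb R$ as linear combinations of $1$ and $e^{\pm2i\beta h}$. Inserting $k^2\ge2k_0k-k_0^2$ in \eqref{ineq} gives
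\begin{equation}\label{lin}
2k_0\int_0^LQ\,dh\le\int_0^LZ\tau\,dh+\psi(0)+\psi(L).
\end{equation}

\emph{Step 3: writing $Z$ as an average over rays.} The operator
\[
\omega\mapsto\frac2\pi\int_{-\infty}^hW(h-\ell)\,\omega(\ell)\,d\ell
\]
fixes constants. It multiplies $e^{\pm2i\beta h}$ by $1\mp2i\beta t_1+O(\beta^2)$, where $t_1=\frac2\pi\int_0^\infty tW\,dt$. For small $\beta$, the function $Z$ is therefore the image of a periodic function $\omega$ with the same mean, and
\[
\omega=Z+t_1Z_h+O(\beta^2)=\Big(\frac12+\frac{k_0^2}{8}\Big)\psi+O(|\psi_h|+\beta^2).
\]
The implied constants here do not depend on $c$. By the bounds in Step 2, we can fix $c$ so large that $\omega\ge0$ on $[0,L]$.

At distance $t$ from either endpoint of $[0,L]$, each of $\psi$, $Q$, $Z$ and $\omega$ is $O(\beta^2(1+t^2))$. With the last inequality in \eqref{W}, this bounds the contribution of $\ell<0$ and gives
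\[
Z(h)\le\frac2\pi\int_0^hW(h-\ell)\,\omega(\ell)\,d\ell+C\beta^2W(h)\qquad(0<h\le L).
\]
Multiply by $\tau$, integrate, and use \eqref{band}:
\[
\int_0^LZ\tau\,dh\le\frac1{k_0}\int_0^L\omega\,d\ell+O(\beta^2)=\frac1{k_0}\int_0^LZ\,dh+O(\beta^2).
\]
The equality holds because $\omega$ and $Z$ have the same integral over the period $[-c,L+c]$.

\emph{Step 4: conclusion.} Inequality \eqref{lin} now reads
\[
k_0\int_0^LQ\,dh-\frac1{2k_0}\int_0^L\psi\,dh\le O(\beta^2).
\]
Extending the integrals to a full period changes them by $O(\beta^2)$. Over a period, $\int\psi=\pi/(2\beta)$ and $\int Q=\pi(1-12\beta^2)/(16\beta)$. Hence
\[
k_0^2(1-12\beta^2)\le4+O(\beta^3),
\]
so $k_0\le2+12\pi^2/L^2+O(L^{-3})$. This proves \eqref{wide}.

\subsection{A single ray}

\emph{Upper bound on $\theta(0)$.} Choose units with $\mu=1$, so that $h>0$ beyond the turning point. We do not assume that $h$ is monotone. Put $s=e^{-h}$, define $u\in(1,4]$ by $u(u-1)=12s$, and take $\psi=2s/u^2$. Then $\psi(0)=1/8$ and $\psi_h/\psi=-1/(2u-1)$. Since $W=s/\sqrt{1-s^2}\ge s$,
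\[
Q=\frac{s\,(1-u^{-2})}{(2u-1)^2}\ge0,\qquad W-\frac\psi2\ge W\,(1-u^{-2})\ge0 .
\]
Apply \eqref{ineq} on $[y_\mu,\infty)$, and then the inequality of arithmetic and geometric means. Since $h$ takes every positive value at least once,
\begin{align*}
\frac{\alpha+\pi}{2}&\ge\int_{y_\mu}^\infty\Big(W-\frac\psi2+k^2Q\Big)dy-\frac18
\ \ge\ 2\int_0^\infty\sqrt{\Big(W-\frac\psi2\Big)Q}\;dh-\frac18\\
&\ge\frac16\int_1^4\frac{1-u^{-2}}{(1-s^2)^{1/4}}\,du-\frac18
\ =\ \frac14+\int_0^1\big[(1-s^2)^{-1/4}-1\big]\,g\,ds,
\end{align*}
where $g=2(1-u^{-2})/(2u-1)\ge0$. The identity
\[
g-\frac{15}{56}=\frac{(4-u)(30u^2-7u-28)}{56u^2(2u-1)}
\]
shows that $g\ge15/56$ for $u\ge1.1$, and hence for $s\ge0.01$. The integral of the square bracket over $[0,0.01]$ is below $10^{-6}$. Over $[0,1]$ it equals
\[
\frac{\sqrt\pi\,\Gamma(3/4)}{2\,\Gamma(5/4)}-1=0.1981\ldots
\]
Therefore $(\alpha+\pi)/2>\frac14+\frac{15}{56}\times0.198>0.303$, and $\theta(0)<145.3^\circ$.

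\emph{Lower bound on $\theta(0)$.} Fix $1<u_1<2<u_0<4$, and solve \eqref{ode} in three stages:
\begin{enumerate}
\item Take $k=\zeta=\tanh(y/2)$ until $\zeta=u_0/2-1$, at $y=y_0$.
\item Let $u$ solve $u'=-u(u-1)$ with $u(y_0)=u_0$. Take $k=2u-1$ and $\zeta=u/2-1$ until $u=u_1$. Here $G=-u(u-1)/2=\zeta'$, as required.
\item Take $k=1$ afterwards. Since $\zeta>-1/2$, fact (b) applies.
\end{enumerate}
The second stage is the static interior of the extremal Reissner--Nordstr\"om metric, and there $k+2\zeta=3(u-1)>0$. Thus $k+2\zeta>0$ for all $y>0$. Smooth the first jump just before $y_0$, and the second just after the end of stage 2, keeping $k\ge1$ there. As before, $\zeta$ changes arbitrarily little and Lemma~\ref{lem:build} applies.

In stage 2, $x$ is proportional to $1/[u(u-1)]$. The ray that turns at $y_0$ therefore has
\[
\frac{\alpha+\pi}{2}\le\int_{u_1}^{u_0}\frac{du}{\sqrt{u_0^2(u_0-1)^2-u^2(u-1)^2}}+\arcsin\frac{u_1(u_1-1)}{u_0(u_0-1)} .
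\]
Let $u_0\to4$ and $u_1\to1$, and put $t=u-1/2$. The right-hand side tends to
\[
\int_{1/2}^{7/2}\frac{dt}{\sqrt{(49/4-t^2)(47/4+t^2)}}\le\frac{\pi}{{\rm AGM}(\sqrt{96},\sqrt{47})}-\frac1{24}<0.3387 .
\]
Here we used Gauss's formula for the complete integral over $[0,7/2]$, and the fact that the integrand is at least $1/12$ on $[0,1/2]$. The arithmetic--geometric mean exceeds its second geometric iterate, which is $8.261\ldots$ Hence $\theta(0)>141.1^\circ$. This completes the proof of Theorem~\ref{thm:bound}.

\section{Interpreting the constructed WHs and the repulsive gravity effect}\label{sec:int}

The functions $b$ and $N$ of our WHs are given by a convergent iteration rather than in closed form. Their light rays are nevertheless known exactly, because the iteration changes only the conformal factor.

Theorem~\ref{thm:class} shows that the SQW and CDM halos allow the same lensing laws, up to an overall scale. These are precisely the lensing laws of scalar-flat WHs. As long as the pressures are left free, the shape of the deflection curve cannot distinguish the two halos or measure $\chi$. The repulsion is due to the redshift function: by Proposition~\ref{prop:none}, a repelled photon must cross a region where $N$ decreases outward.

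Lensing can still exclude the whole class. A single ray turned outward by $145.3^\circ$ or more is incompatible with every halo WH considered here. So is a deflection that exceeds a right angle by a fixed margin over a sufficiently wide band.

The Einstein value $\chi=1$ is exceptional, since there $R$ may change sign. Equation~\eqref{rho} becomes $\epsilon\,db/dr=8\pi r^2\rho$, and $N$ drops out. Any optical profile can then be imposed by setting $N=r/x$, and $\alpha$ can come arbitrarily close to $-\pi$. The bounds of Theorem~\ref{thm:bound} therefore persist for every $\chi>1$ in our range, however close to $1$, but not at $\chi=1$ itself.

\section{Concluding remarks}\label{sec:end}

The repulsive gravity effect proposed in \cite{Errehymy} is absent for constant redshift, but it does occur in the full theory $f(R)=\epsilon R^\chi$ with the same SQW and CDM densities. We have characterized all optical geometries that these WHs can have. The repulsion can include every scattered photon except those in an arbitrarily thin ring, and some such ring is unavoidable. Over wide bands its greatest strength tends to a right angle, with the sharp leading correction $3\pi^3/L^2$.

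The results have three limitations. We have enclosed $\theta(0)$ in an interval of about four degrees, but have not found its exact value. The pressures follow from the field equations and not from a microscopic model of DM, and by Proposition~\ref{prop:ec} they violate the NEC arbitrarily far from the throat. Finally, we make no claim about dynamical stability, which would require such a model.

\end{document}
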